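\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
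\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bat}{\operatorname{Bat}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Bad Primes for the Quantum Cohomology of Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Landau--Ginzburg mirror, we determine the characteristics in which
generic semisimplicity holds for all toric manifolds of a given dimension $n$.
We prove that Batyrev's quantum ring, which is the small quantum cohomology
ring in the Fano case, is generically semisimple in every characteristic
$p>n+1$, and that each prime $p\le n+1$ is an exception for some toric Fano
$n$-fold. This follows from the inequality $(p-1)\delta\le n$, where $\delta$
is the generic corank of the Hessian of the mirror potential. We describe the
case of equality, and classify all the exceptions with $n\le 2p-2$. In this
range a toric Fano manifold is an exception if and only if it has $\PP^{p-1}$
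as a direct factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the quantum cohomology of toric manifolds over fields of
positive characteristic. Let $X$ be a smooth projective toric variety of
dimension $n$. In characteristic zero the quantum cohomology of $X$ is
generically semisimple \cite{Iritani,FOOO,OT}. Semisimplicity in positive
characteristic is an ingredient in recent work on the Hofer--Zehnder conjecture
\cite{Shelukhin,AL,BX}, where it is obtained by reducing a statement in
characteristic zero modulo a large prime. That argument discards a finite set
of primes depending on $X$. It does not tell us which primes these are, nor
whether they remain bounded as $X$ runs through the toric manifolds of
dimension $n$, of which there are infinitely many when $n\ge2$. Here we solve
this problem: the primes that have to be discarded in dimension $n$ are exactly
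those that do not exceed $n+1$.

Write $b_1,\dots,b_m$ for the primitive generators of the rays of the fan of
$X$. The mirror of $X$, in the sense of Givental \cite{Givental} and Hori--Vafa
\cite{HV}, is the family of Laurent polynomials
\[
W_y(x)=\sum_{i=1}^m y_i\,x^{b_i}.
\]
Its Jacobian ring is Batyrev's quantum ring \cite{Batyrev:quantum}, and is
defined over $\Z$. When $X$ is Fano, this is the small quantum cohomology ring.
For general $X$ it governs the gauged version of quantum cohomology used in
\cite{BX}, which unlike Gromov--Witten theory has integer coefficients by
construction. We call a finite-dimensional commutative algebra over a field
\emph{semisimple} if it is \'etale, that is, if it has no nilpotents after
passing to the algebraic closure. Thus the Jacobian ring is semisimple if and
only if all critical points of $W_y$ are non-degenerate.

Let $\delta_p(X)$ be the corank of the Hessian of $W_y$ at its critical points,
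for generic $y$ in characteristic $p$ (see \S\ref{subsec:corank}). We say that
$p$ is \emph{good} for $X$ if $\delta_p(X)=0$, and \emph{bad} otherwise. If $p$
is bad then every critical point of every $W_y$ in characteristic $p$ is
degenerate. The basic example is $X=\PP^{p-1}$, whose quantum ring is defined
by the inseparable equation $h^p=q$.

\begin{theorem}[see Theorems \ref{thm:bound} and \ref{thm:equality}]
\label{thm:intro_bound}
For every smooth projective toric variety $X$ of dimension $n$ and every
prime $p$, we have
\[
(p-1)\,\delta_p(X)\le n.
\]
Equality holds if and only if $X$ is an iterated $\PP^{p-1}$-bundle whose
twisting coefficients are all divisible by $p$. In particular every prime
$p>n+1$ is good, and if $n+1$ is prime then it is bad only for $\PP^n$.
\end{theorem}

Each prime $p\le n+1$ is bad for $\PP^{p-1}\times\PP^{n-p+1}$, so the range
$p>n+1$ cannot be enlarged. For symplectic applications it is useful that one
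genericity condition serves for all good primes at once.

\begin{corollary}[see Theorem \ref{thm:discriminant}]
Let $X$ be a toric Fano manifold of dimension $n$. There is a finite union of
rational hyperplanes in $H^2(X,\R)$ such that, for every K\"ahler class
$\omega$ outside it and every field of characteristic $0$ or $p>n+1$, the small
quantum cohomology of $(X,\omega)$ over the Novikov field is semisimple and is
generated by $c_1(X)$. The same holds for Batyrev's ring of any smooth
projective toric variety.
\end{corollary}

We also determine the manifolds for which $p$ is bad, when $p$ is larger than
about half the dimension. Let $N$ be the lattice of the fan and let $D_i$ be
the toric divisor of $b_i$. Call a subset $B\subset\{1,\dots,m\}$
\emph{$p$-divisible} if $\sum_{i\in B}D_i$ is divisible by $p$ in $\Pic(X)$.
Call it \emph{$p$-split} if $N/pN$ is the direct sum of the spans of
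$\{b_i:i\in B\}$ and $\{b_i:i\notin B\}$.

\begin{theorem}[see Proposition \ref{pro:necessary} and Theorem
\ref{thm:classification}]
\label{thm:intro_classification}
If $p$ is bad for $X$ then there is a non-empty $p$-divisible set. If moreover
$n\le 2p-2$, we have the following.
\begin{itemize}
\item[(1)] The prime $p$ is bad if and only if there is a non-empty set that is
both $p$-divisible and $p$-split.
\item[(2)] If $X$ is Fano, then $p$ is bad if and only if
$X\cong\PP^{p-1}\times Y$ for some toric Fano manifold $Y$.
\end{itemize}
Both {\rm(1)} and {\rm(2)} fail in dimension $2p-1$.
\end{theorem}

Theorem \ref{thm:intro_bound} comes from comparing two facts about the generic
critical scheme, which lies naturally in the vector space dual to $H^2(X)$.
First, if the corank is $\delta$ then this scheme contains a \emph{linearly}
embedded copy of $\Spec F[t_1,\dots,t_\delta]/(t_1^p,\dots,t_\delta^p)$, where
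$F$ is the field of definition of the generic critical point. One needs
polynomials of degree $(p-1)\delta$ to obtain all functions on that subscheme.
Second, at the large radius limit the relevant part of the critical scheme
degenerates to the spectrum of the classical cohomology ring. Hence polynomials
of degree $n$ suffice.

\begin{remark}
We describe the relation to earlier work, and the origin of the methods that we
use.

(1) Generic semisimplicity for toric manifolds in characteristic zero is due to
Iritani \cite[Corollary 5.12]{Iritani}. See also Fukaya--Oh--Ohta--Ono
\cite{FOOO}, and Ostrover--Tyomkin \cite[Theorem 4.1]{OT} for the Fano case.
Generic smoothness, which is the standard tool here, is not available in
characteristic $p$.

(2) The closest result in positive characteristic that we know is due to
Bai--Xu \cite{BX}. For any compact toric manifold they find a deformation by
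toric divisors for which the vortex Floer algebra is semisimple in
characteristic zero, and deduce that it is semisimple in all sufficiently large
characteristics. Atallah--Lou \cite{AL} also pass from characteristic zero to
large characteristic. For reduction modulo $p$ of the quantum connection, see
Pomerleano--Seidel \cite{PS}.

(3) In \S\ref{sec:limit} we use the partial compactification of the mirror
across the large radius limit, whose central fibre is given by the
Stanley--Reisner ring, together with Nakayama's lemma. This technique is taken
from Coates--Corti--Iritani--Tseng \cite[\S4]{CCIT}, where it is used over $\C$
to prove that the Gauss--Manin system is free. See also Smith \cite{Smith}.

(4) Our parametrization of the critical scheme is a form of Kapranov's Horn
uniformization \cite{Kapranov}. Over $\C$, the contact loci of general tangent
hyperplanes to a projective variety are linear spaces. For toric varieties
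Furukawa--Ito \cite{FI} used this to describe dual defects by Cayley
structures, refining results of Esterov \cite{Esterov} and others. Proposition
\ref{pro:linear} is an infinitesimal substitute for this linearity in
characteristic $p$. Its first step is the classical Bertini argument for linear
systems of quadrics, cf.~\cite{GH}. Discriminants in positive characteristic
were studied tropically by Tabera \cite{Tabera}. In characteristic two, a
related non-degeneracy problem for representations of matroids was solved by
Szegedy--Szegedy \cite{SS}.

(5) Theorem \ref{thm:intro_bound} has the same shape as the generalized Mukai
inequality, proved for toric Fano manifolds by Casagrande \cite{Casagrande}. In
\S\ref{subsec:Fano} we use the device, from \cite{Casagrande,Obro}, of choosing
a cone that contains $b_1+\dots+b_m$. Lemma \ref{lem:disjoint} counts zeros of
a Hilbert polynomial as in Kobayashi--Ochiai \cite{KO}.
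\end{remark}

\begin{remark}
Two limits of our results should be noted. When $X$ is not Fano, they concern
Batyrev's ring, and we make no claim about reducing the Gromov--Witten product
modulo $p$. When $n\ge2p-1$, we prove the inequality, its case of equality and
the necessary condition above, but we do not classify the manifolds for which
$p$ is bad.
\end{remark}

\section{Toric manifolds and their mirrors}

In this section we fix notation and express the corank $\delta_p(X)$ in terms
of linear algebra. General references are \cite{CLS,Batyrev:classification}.

\subsection{The fan sequence}
Let $N$ be a lattice of rank $n\ge1$, let $M$ be its dual, and let $\Sigma$ be
a smooth projective fan in $N\otimes\R$. Let $X$ be the corresponding complex
toric variety. We index the rays by $I=\{1,\dots,m\}$ and regard cones as
subsets of $I$. The vectors $b_i$ define an exact sequence
\[
0\longrightarrow\LL\longrightarrow\Z^m\longrightarrow N\longrightarrow0 .
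\]
Here $\LL=H_2(X,\Z)$ has rank $r=m-n$, and $D_i\cdot d=d_i$ for $d\in\LL$. We
write $|d|=\sum_id_i=c_1(X)\cdot d$. For a maximal cone $\sigma$, the vectors
$\{b_i:i\in\sigma\}$ form a basis of $N$ and the classes
$\{D_j:j\notin\sigma\}$ form a basis of $H^2(X,\Z)$. Every $i\in I$ is omitted
by some maximal cone, for instance by one that contains $-b_i$.

For a field $\kappa$, we give $\kappa^m$ the pairing
$\pair{\alpha,\beta}=\sum_i\alpha_i\beta_i$ and the co-ordinatewise product.
Set
\[
L_\kappa=\LL\otimes\kappa\subset\kappa^m,\qquad
R_\kappa=\bigl\{(\mu\cdot b_i)_{i\in I}:\mu\in M\otimes\kappa\bigr\}
\subset\kappa^m .
\]
These subspaces have dimensions $r$ and $n$, and each is the orthogonal
complement of the other. Write $\one_B$ for the indicator vector of
$B\subset I$. If $\kappa$ has characteristic $p$, then
\begin{equation}\label{eq:div_split}
\text{$B$ is $p$-divisible}\iff\one_B\in R_\kappa,\qquad
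\text{$B$ is $p$-split}\iff\one_BL_\kappa\subset L_\kappa .
\end{equation}

\subsection{Primitive relations}\label{subsec:primitive}
A \emph{primitive collection} is a minimal subset $P\subset I$ that is not a
cone. It determines a relation
\[
\sum_{i\in P}b_i=\sum_{j\notin P}a^P_j\,b_j,
\]
where the $a^P_j$ are non-negative integers and $\{j:a^P_j>0\}$ is a cone. We
call the $a^P_j$ the \emph{twisting coefficients}, and write
$d^P=\one_P-a^P\in\LL$ for this \emph{primitive relation}. We need the
following facts \cite{Batyrev:classification,CLS}.
\begin{itemize}
\item The classes $d^P$ generate the Mori cone. In particular they span
$\LL\otimes\Q$, ample divisors are positive on them, and $X$ is Fano if and
only if $|d^P|>0$ for all $P$.
\item For any field $\kappa$, the ring $H^*(X,\kappa)$ is generated by
$D_1,\dots,D_m$, subject to the relations $\sum_i(\mu\cdot b_i)D_i=0$ for
$\mu\in M$ and $\prod_{i\in P}D_i=0$ for primitive collections $P$.
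\item If the primitive collections are pairwise disjoint, then $X$ is an
iterated projectivization of sums of line bundles, with one fibre $\PP^{|P|-1}$
for each $P$.
\end{itemize}

\begin{lemma}\label{lem:combinatorics}
Let $B\subset I$.

{\rm(1)} If every maximal cone omits exactly one element of $B$, then $B$ is a
primitive collection and all other primitive collections are disjoint from $B$.

{\rm(2)} If $B$ is a primitive collection with $a^B=0$, and all other primitive
relations are supported on $I\setminus B$, then $X\cong\PP^{|B|-1}\times Y$ for
a toric manifold $Y$.
\end{lemma}

\begin{proof}
(1) The set $B$ is not a cone. Let $\sigma$ be a maximal cone with
$B\setminus\sigma=\{j\}$ and let $i\in B\cap\sigma$. The other maximal cone
containing the wall $\sigma\setminus\{i\}$ omits $i$, so it contains $j$. Thus
$(\sigma\setminus B)\cup(B\setminus\{i\})$ is a cone for every $i\in B$.
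Therefore $J\subset I$ is a cone if and only if $J\not\supset B$ and
$J\setminus B$ is a cone. This gives the claim.

(2) Since the primitive relations span $\LL\otimes\Q$, the spans of
$\{b_i:i\in B\}$ and $\{b_i:i\notin B\}$ in $N\otimes\Q$ are complementary. A
maximal cone gives a basis of $N$, so this decomposition is defined over $\Z$.
The cones are the sets containing no primitive collection, so $\Sigma$ is a
product, and the first factor is the fan of $\PP^{|B|-1}$.
\end{proof}

\subsection{The Landau--Ginzburg model}
Write $q^d\in\Z[\LL]$ for the monomial corresponding to $d\in\LL$, and set
$\cM=\Spec\Z[\LL]$. \emph{Batyrev's ring} is the $\Z[\LL]$-algebra
\[
\Bat(X)=\Z[\LL][u_1^{\pm1},\dots,u_m^{\pm1}]\Big/
\Bigl(u^d-q^d\ (d\in\LL),\ \ \textstyle\sum_i(\mu\cdot b_i)u_i\ (\mu\in M)\Bigr).
\]
Its spectrum is the complement $L^\circ$ of the co-ordinate hyperplanes in the
affine space $L$ defined by $\LL$. The structure map is
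\[
\pi\colon L^\circ\longrightarrow\cM,\qquad q^d=u^d .
\]
For $y\in(\kappa^\times)^m$, the substitution $u_i=y_ix^{b_i}$ identifies the
critical scheme of $W_y$ with the fibre of $\pi$ over the point $q^d=y^d$. The
potential becomes $W=\sum_iu_i$. Its Hessian at a critical point $u$, computed
with the vector fields $x_a\partial/\partial x_a$, is the bilinear form
\begin{equation}\label{eq:Hessian}
(\alpha,\beta)_u=\pair{u,\alpha\beta},\qquad\alpha,\beta\in R_\kappa .
\end{equation}

When $X$ is Fano, $\Bat(X)$ is the small quantum cohomology ring with
coefficients in $\Z[\LL]$, with $u_i=D_i$ and $W=c_1(X)$
\cite{Batyrev:quantum,Givental}. This is usually stated over $\Q$, but it holds
over $\Z$. Indeed the three-point invariants are integers, $H^*(X,\Z)$ is
torsion-free, and induction on degree using $|d^P|>0$ shows that both rings are
spanned over $\Z[\LL]$ by lifts of a basis of $H^*(X,\Z)$. We use this
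identification only to interpret our results.

\subsection{The generic corank}\label{subsec:corank}
From now on we fix a prime $p$ and set $k=\FF_p$. Let $F$ be the function field
of the affine space $L$ over $k$, and let $u\in L_F$ be the tautological point.
Each $u_i$ is the linear form $D_i$ on $L_k$. It is non-zero, because $D_i$
belongs to a basis of $H^2(X,\Z)$. We write $q^d=u^d\in F$, and denote by
$k(q)$ the subfield generated by these elements.

\begin{definition}
Let
\[
K=\{\xi\in R_F:u\xi\in L_F\}
\]
be the radical of the form \eqref{eq:Hessian} on $R_F$. The \emph{generic
corank} is $\delta=\delta_p(X)=\dim_FK$.
\end{definition}

By semicontinuity, the corank at any critical point in characteristic $p$ is at
least $\delta$.

Derivations of $F$ act co-ordinatewise on $F^m$, and preserve $L_F$ and $R_F$.
The map $\partial\mapsto\partial u$ is an isomorphism from the space of
derivations onto $L_F$. For $w\in L_k$ we write $\partial_w$ for the derivation
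with $\partial_wu=w$. Since $\partial q^d=q^d\pair{d,\partial u/u}$, we have
\begin{equation}\label{eq:vertical}
\text{$\partial$ vanishes on $k(q)$}\iff\partial u\in uK .
\end{equation}

\section{The large radius limit}\label{sec:limit}

In this section we show that functions on the generic critical scheme, near the
point $u$, are given by polynomials of degree at most $n$.

\subsection{A partial compactification}

\begin{proposition}\label{pro:valuation}
The elements $q^d$, for $d$ in a basis of $\LL$, are algebraically independent
over $k$, so that $F$ is a finite extension of $k(q)$. There is a valuation
ring $\cO$ of $F$ containing $k$, with maximal ideal $\frm$, such that
$u_i\in\cO$ for all $i\in I$ and $q^{d^P}\in\frm$ for all primitive
collections $P$.
\end{proposition}

\begin{proof}
Let $A\subset k[w_1^{\pm1},\dots,w_m^{\pm1}]$ be the subalgebra generated by
the variables $w_i$ and the monomials $z_P=w^{d^P}$. It is a finitely generated
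domain of dimension $m$. The subalgebra $A_0$ generated by the $z_P$ has
dimension $r$. Choose an ample divisor $\sum_ih_iD_i$ with all $h_i>0$. Setting
$\deg w_i=h_i$ gives all generators of $A$ positive degree, so they generate a
maximal ideal $\frn$.

The linear forms $\sum_i(\mu\cdot b_i)w_i$, $\mu\in M$, generate an ideal with
$n$ generators contained in $\frn$. Let $\frp\subset\frn$ be a minimal prime
over this ideal. By Krull's theorem, $\dim A/\frp\ge r$. In $A$ we have
$\prod_{i\in P}w_i=z_P\,w^{a^P}$. Hence the quotient of $A/\frp$ by all the
$z_P$ is a non-zero quotient of $H^*(X,k)$. Thus
$\Spec A/\frp\to\Spec A_0$ has a non-empty finite fibre. By the theorem on
fibre dimension, this map is dominant and $\dim A/\frp=r$.

In particular no $z_P$ lies in $\frp$. Choose $d\in\LL$ with all entries
positive. After replacing $d$ by a multiple, we may assume that it is an
integral combination of the $d^P$. Then $w^d$ is a ratio of monomials in the
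$z_P$, so no $w_i$ lies in $\frp$. Inverting the $w_i$ in $A/\frp$ therefore
gives an $r$-dimensional closed subvariety of $L^\circ$ over $k$, which must be
all of it. So $F$ is the fraction field of $A/\frp$, with $w_i\mapsto u_i$.
Dominance gives the first statement. For the second, take a valuation ring of
$F$ that dominates the local ring $(A/\frp)_\frn$.
\end{proof}

\subsection{Polynomials of degree \texorpdfstring{$n$}{n} suffice}

\begin{proposition}\label{pro:degree}
Let $C$ be a commutative $F$-algebra generated by elements $U_1,\dots,U_m$ such
that each $U_i-u_i$ is nilpotent and
\begin{equation}\label{eq:fibre}
\sum_i(\mu\cdot b_i)U_i=0\quad(\mu\in M),\qquad U^d=q^d\quad(d\in\LL).
\end{equation}
\begin{itemize}
\item[(1)] $C$ is spanned by monomials of degree at most $n$ in the $U_i$.
\item[(2)] If $C$ is not spanned by monomials of degree at most $n-1$, then
$1,U_1,\dots,U_m$ span a subspace of dimension $r+1$.
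\end{itemize}
\end{proposition}

\begin{proof}
Let $\cO$ be as in Proposition \ref{pro:valuation} and let $\kappa=\cO/\frm$.
Let $C_0\subset C$ be the $\cO$-subalgebra generated by the $U_i$. Each $U_i$
is integral over $\cO$, so $C_0$ is a finitely generated $\cO$-module. It spans
$C$ over $F$. We have
\[
\prod_{i\in P}U_i=q^{d^P}U^{a^P}\in\frm C_0
\]
for each primitive collection $P$. Hence $D_i\mapsto U_i$ defines a surjection
$\rho\colon H^*(X,\kappa)\to C_0/\frm C_0$. Monomials of degree greater than
$n$ vanish in $H^*(X,\kappa)$, so part (1) follows from Nakayama's lemma.

Under the hypothesis of (2), Nakayama's lemma shows that $\rho$ does not vanish
on $H^{2n}(X,\kappa)$. By Poincar\'e duality every non-zero ideal of
$H^*(X,\kappa)$ contains $H^{2n}(X,\kappa)$, so $\rho$ is injective. Fix a
maximal cone $\sigma$. The elements $1$ and $U_j$, $j\notin\sigma$, span the
subspace in question. A non-trivial linear relation among them could be scaled
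to have coefficients in $\cO$, not all in $\frm$. It would then reduce to a
non-trivial relation among $1$ and $D_j$, $j\notin\sigma$, in $H^*(X,\kappa)$.
There is no such relation.
\end{proof}

\section{The bound on the corank}

\subsection{Frobenius neighbourhoods in the critical scheme}

\begin{lemma}\label{lem:Bertini}
We have $\xi\eta\in R_F$ for all $\xi,\eta\in K$. Every derivation of $F$ that
vanishes on $k(q)$ preserves the subspace $uK\subset L_F$.
\end{lemma}

\begin{proof}
Apply $\partial_w$, for $w\in L_k$, to the identity $\pair{u,\xi\eta}=0$. We
obtain
\[
\pair{w,\xi\eta}+\pair{u\eta,\partial_w\xi}+\pair{u\xi,\partial_w\eta}=0 .
\]
The last two terms pair $L_F$ with $R_F$, so they vanish. Thus
$\xi\eta\in R_F$.

Now let $\partial$ vanish on $k(q)$. By \eqref{eq:vertical} we have
$\partial u=u\xi$ with $\xi\in K$. For $\eta\in K$, the vector
$\partial(u\eta)=u(\xi\eta+\partial\eta)$ lies in $L_F$, and
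$\xi\eta+\partial\eta$ lies in $R_F$. Hence $\partial(u\eta)\in uK$.
\end{proof}

\begin{proposition}\label{pro:linear}
There are linear forms $x_1,\dots,x_\delta$ on $L_k$ and derivations
$\theta_1,\dots,\theta_\delta$ of $F$ such that the vectors $v_a=\theta_au$
form a basis of $uK$, and
\[
\theta_ax_a=1,\qquad\theta_ax_b=0\quad(a\ne b),\qquad\theta_av_b=0
\quad\text{for all $a,b$}.
\]
The elements
\[
U_i=u_i+\sum_{a=1}^\delta t_a\,v_{a,i}\in
C:=F[t_1,\dots,t_\delta]/(t_1^p,\dots,t_\delta^p)
\]
generate $C$ and satisfy \eqref{eq:fibre}.
\end{proposition}

\begin{proof}
Choose linear forms $x_1,\dots,x_\delta$ on $L_k$ that restrict to co-ordinates
on the subspace $uK\subset L_F$. We regard $x_a$ also as the element $x_a(u)$
of $F$. Let $v_1,\dots,v_\delta$ be the dual basis of $uK$, and define
$\theta_a$ by $\theta_au=v_a$. Then $\theta_ax_b=x_b(v_a)$ is $1$ or $0$ as
required. By \eqref{eq:vertical} and Lemma \ref{lem:Bertini}, $\theta_av_b$
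lies in $uK$. Its co-ordinates are $x_c(\theta_av_b)=\theta_a(x_c(v_b))=0$.
Hence $\theta_av_b=0$.

It follows that $[\theta_a,\theta_b]u=0$, so the $\theta_a$ commute. By the
Leibniz rule, the truncated Taylor expansion
\[
\tau\colon F\to C,\qquad
\tau(f)=\sum_{\alpha\in\{0,\dots,p-1\}^\delta}
\frac{\theta^\alpha f}{\alpha!}\,t^\alpha
\]
is a ring homomorphism. We have $\tau(u_i)=U_i$, because all second derivatives
of $u$ vanish. We also have $\tau(q^d)=q^d$ by \eqref{eq:vertical}. Applying
$\tau$ to the relations satisfied by $u$ gives \eqref{eq:fibre}. Finally
$x_a(U)=x_a+t_a$, so the $U_i$ generate $C$.
\end{proof}

\begin{corollary}\label{cor:powers}
If $\xi\in K$, then $\xi,\xi^2,\dots,\xi^p\in R_F$.
\end{corollary}

\begin{proof}
Write $u\xi=\sum_ac_av_a$ and substitute $t_a=c_at$ in Proposition
\ref{pro:linear}. We find that $\prod_i(1+t\xi_i)^{d_i}=1$ in $F[t]/(t^p)$ for
all $d\in\LL$. In characteristic $p$ the operator $d/dt$ is well defined on
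this ring. Taking logarithmic derivatives gives
$\sum_id_i\xi_i/(1+t\xi_i)=0$ in $F[t]/(t^p)$. The coefficient of $t^{j-1}$
shows that $\pair{d,\xi^j}=0$ for $1\le j\le p$.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{thm:bound}
We have $(p-1)\delta\le n$. If equality holds then $\delta=r$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pro:degree} to the algebra $C$ of Proposition
\ref{pro:linear}. The $U_i$ have degree at most one in $t_1,\dots,t_\delta$. So
a linear combination of monomials of degree less than $(p-1)\delta$ in the
$U_i$ cannot equal $(t_1\cdots t_\delta)^{p-1}$. Part (1) of Proposition
\ref{pro:degree} gives $(p-1)\delta\le n$.

If equality holds then part (2) applies. The elements $1,U_1,\dots,U_m$ lie in
the span of $1,t_1,\dots,t_\delta$, so $r\le\delta$. The opposite inequality
holds because $uK\subset L_F$.
\end{proof}

\subsection{Semisimplicity}
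For a field $\Lambda$ and a point $q\in\Hom(\LL,\Lambda^\times)$, write
$\Bat(X)_q$ for the corresponding specialization of $\Bat(X)$. Let
$\Lambda_\kappa$ be the Novikov field over a field $\kappa$, with formal
variable $T$. A class $\omega\in H^2(X,\R)$ and a character
$c\in\Hom(\LL,\kappa^\times)$ define the point $cT^\omega$, given by
$q^d=c(d)\,T^{\omega\cdot d}$.

\begin{theorem}\label{thm:discriminant}
There is a Laurent polynomial $\Delta\in\Z[\LL]$, non-zero modulo every good
prime and in particular modulo every prime $p>n+1$, with the following
property. For any field $\Lambda$ and any $q\in\Hom(\LL,\Lambda^\times)$ with
$\Delta(q)\ne0$, the algebra $\Bat(X)_q$ is semisimple and generated by $W$.

Consequently, if $\kappa$ has characteristic zero or good characteristic, this
conclusion holds at $q=cT^\omega$ in each of the following cases:
\begin{itemize}
\item[(1)] $c=1$, and $\omega$ takes distinct values on the exponents of
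$\Delta$;
\item[(2)] $\omega$ is arbitrary, and $\Delta(c)\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $p$ is good. By Proposition \ref{pro:valuation}, the generic
fibre of $\pi$ in characteristic $p$ is $\Spec F$. By \eqref{eq:vertical}, the
finite extension $F/k(q)$ is separable. We claim that it is generated by $W$.
Choose a basis $e^1,\dots,e^r$ of $\LL$, set $q_a=q^{e^a}$, and write
$u=\sum_a\ell_ae^a$ with $\ell_a\in F$. For any derivation $\partial$ we have
\[
\partial W=\pair{u,\partial u/u}=\sum_a\ell_a\,\partial q_a/q_a .
\]
The derivation $q_a\partial/\partial q_a$ of $k(q)$ extends uniquely to $F$,
and preserves the intermediate field $k(q)(W)$. It sends $W$ to $\ell_a$. Since
the $\ell_a$ generate $F$ over $k$, the claim follows.

Let $\cS\subset\cM$ be the set of points whose geometric fibre under $\pi$
contains either a degenerate critical point or two distinct points with the
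same value of $W$. It is constructible by Chevalley's theorem. We have just
shown that, for good $p$, it does not contain the generic point $\eta_p$ of
$\cM\otimes\FF_p$. It does not contain the generic point $\eta$ of $\cM$
either. Otherwise it would contain a dense open set, hence $\eta_p$ for almost
all $p$, contrary to Theorem \ref{thm:bound}.

Every point in the closure of $\cS$ is a specialization of a point of $\cS$,
and the only generizations of $\eta_p$ are $\eta_p$ and $\eta$. So for good $p$
the ideal of this closure is not contained in $p\,\Z[\LL]$. Take finitely many
generators of the ideal, and multiply them by monomials so that their supports
become disjoint. Their sum $\Delta$ has the required properties.

In case (1), the monomials of $\Delta$ specialize to distinct powers of $T$, so
$\Delta(T^\omega)\ne0$. In case (2), the coefficients of the powers of $T$ in
$\Delta(cT^\omega)$ add up to $\Delta(c)\ne0$.
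\end{proof}

\section{Divisible sets and the case of equality}

\subsection{A necessary condition}

\begin{proposition}\label{pro:necessary}
If $p$ is bad for $X$, then there is a non-empty $p$-divisible set.
\end{proposition}

\begin{proof}
The field $F$ is purely transcendental over $k=\FF_p$, so it has a valuation
with residue field $k$, for example a lexicographic monomial valuation. Scale a
non-zero $\xi\in K$ so that its entries lie in the valuation ring and its
reduction $\bar\xi\in k^m$ is non-zero. By Corollary \ref{cor:powers}, we have
$\xi^{p-1}\in R_F$, and so $\bar\xi^{\,p-1}\in R_k$. This vector is the
indicator of the support of $\bar\xi$.
\end{proof}

\subsection{Disjoint divisible sets}

\begin{lemma}\label{lem:disjoint}
Let $B_1,\dots,B_s$ be pairwise disjoint non-empty $p$-divisible sets. Then
$s(p-1)\le n$. The inequality is strict if $B_1\cup\dots\cup B_s\ne I$.
\end{lemma}

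\begin{proof}
Let $\varphi\colon X\to X$ be the finite morphism induced by multiplication by
$p$ on $N$. Sorting the characters of the torus by their classes in $M/pM$
gives Thomsen's decomposition \cite{Thomsen}:
\begin{equation}\label{eq:Thomsen}
\varphi_*\cO_X\Bigl(\sum_ie_iD_i\Bigr)\cong\bigoplus_{\mu\in M/pM}
\cO_X\Bigl(\sum_i\Bigl\lfloor\frac{e_i+\mu\cdot b_i}{p}\Bigr\rfloor D_i\Bigr).
\end{equation}
Choose $\mu_a\in M$ and integers $c_{a,i}$ with
$\mu_a\cdot b_i=(\one_{B_a})_i+p\,c_{a,i}$. For $j\in\Z^s$ set
\[
E(j)=\sum_{a,i}j_a\,c_{a,i}\,D_i,\qquad f(j)=\chi\bigl(X,\cO_X(E(j))\bigr).
\]
By Riemann--Roch, $f$ is a polynomial of degree at most $n$.

Let $j$ lie in the grid $\Gamma=\{0,\dots,p-1\}^s$. Since the $B_a$ are
disjoint, $\cO_X(E(j))$ is the summand of $\varphi_*\cO_X$ indexed by
$\sum_aj_a\mu_a$. This index is non-zero in $M/pM$ when $j\ne0$. The total
cohomology of $\varphi_*\cO_X$ is $H^*(X,\cO_X)=\C$, and it comes from the
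summand with index zero. Hence $f(0)=1$, and $f$ vanishes on the rest of
$\Gamma$. Now the finite difference
\[
g\longmapsto\sum_{j\in\Gamma}g(j)\prod_{a=1}^s(-1)^{j_a}\binom{p-1}{j_a}
\]
annihilates all polynomials of degree less than $s(p-1)$, and sends $f$ to $1$.
Therefore $s(p-1)\le n$.

Suppose that $i$ lies in none of the $B_a$. For $j\in\Gamma$, formula
\eqref{eq:Thomsen} shows that $\cO_X(E(j)-D_i)$ is a summand of
$\varphi_*\cO_X(-D_i)$, which has no cohomology. Thus $f$ agrees on $\Gamma$
with the polynomial $\chi(D_i,\cO_X(E(j))|_{D_i})$, which has degree at most
$n-1$. The same finite difference now gives $s(p-1)\le n-1$.
\end{proof}

\subsection{The case of equality}

\begin{theorem}\label{thm:equality}
We have $(p-1)\delta=n$ if and only if the primitive collections form a
partition of $I$ into sets of size $p$, and all twisting coefficients are
divisible by $p$. In that case $X$ is an iterated $\PP^{p-1}$-bundle, and each
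primitive collection is $p$-divisible and $p$-split. If in addition $X$ is
Fano, then $X\cong(\PP^{p-1})^\delta$.
\end{theorem}

\begin{proof}
Suppose that $(p-1)\delta=n$. By Theorem \ref{thm:bound} we have $\delta=r$,
that is, $uK=L_F$. Hence $d/u\in R_F$ for every $d\in L_k$, and so
\begin{equation}\label{eq:partial_fractions}
\sum_i\frac{d_i^2}{u_i}=0 .
\end{equation}
Partition $I$ into classes $B$ according to proportionality of the linear forms
$u_i$ on $L_k$. For $i\in B$ write $u_i=\lambda_iu_B$, with
$\lambda_i\in k^\times$. The left-hand side of \eqref{eq:partial_fractions} is
\[
\sum_B\Bigl(\sum_{i\in B}\lambda_i\Bigr)\frac{u_B(d)^2}{u_B}.
\]
The functions $1/u_B$ are linearly independent over $k$, and for each $B$ we
can choose $d$ with $u_B(d)\ne0$. Thus $\sum_{i\in B}\lambda_i=0$ for each $B$,
which says that each class is $p$-divisible. By Lemma \ref{lem:disjoint} there
are at most $n/(p-1)=r$ classes.

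For a maximal cone $\sigma$, the $r$ forms $u_j$ with $j\notin\sigma$ are
linearly independent. So there are exactly $r$ classes, and $\sigma$ omits
exactly one element of each. By Lemma \ref{lem:combinatorics}(1), the classes
are the primitive collections. Since $u_i(d^B)=1$ for all $i\in B$, the
$\lambda_i$ with $i\in B$ are all equal, and therefore $p$ divides $|B|$. The
sizes of the $r$ classes add up to $m=n+r=rp$, so each class has size $p$.
Finally let $B'\ne B$ be another class. The support of $a^B$ is a cone, so it
omits some $j\in B'$. Then $u_j(d^B)=0$, and hence $u_i(d^B)=0$ in $k$ for all
$i\in B'$. Thus all twisting coefficients are divisible by $p$.

Conversely, suppose that the primitive collections are as stated. The classes
$d^P$ span $\LL\otimes\Q$ and reduce modulo $p$ to the independent vectors
$\one_P$. So there are $r$ of them, the $\one_P$ form a basis of $L_k$, and
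$n=m-r=r(p-1)$. Since $|P|=p$, each $\one_P$ is orthogonal to $L_k$. By
\eqref{eq:div_split}, each $P$ is $p$-divisible and $p$-split. Hence
$\one_P\in K$ for all $P$, and $\delta=r$.

The bundle structure was recalled in \S\ref{subsec:primitive}. If $X$ is Fano
then $\sum_ja^P_j<|P|=p$, so all twisting coefficients vanish. Lemma
\ref{lem:combinatorics}(2) then shows that $X$ is a product of copies of
$\PP^{p-1}$.
\end{proof}

\section{Classification in dimension at most \texorpdfstring{$2p-2$}{2p-2}}

\subsection{Result}

\begin{theorem}\label{thm:classification}
Suppose that $n\le2p-2$.
\begin{itemize}
\item[(1)] The prime $p$ is bad for $X$ if and only if there is a non-empty set
$B\subset I$ that is $p$-divisible and $p$-split.
\item[(2)] If $X$ is Fano, then $p$ is bad for $X$ if and only if
$X\cong\PP^{p-1}\times Y$ for a toric Fano manifold $Y$, possibly a point.
\end{itemize}
\end{theorem}

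The conditions are sufficient in any dimension: if $B$ is $p$-divisible and
$p$-split then $\one_B\in K$ by \eqref{eq:div_split}, and the rays of a factor
$\PP^{p-1}$ form such a set. For necessity, the main step is to extend
Corollary \ref{cor:powers} past the exponent $p$ when $\delta=1$. We do this by
showing that otherwise the Hessian has rank at least $2p-2$.

\subsection{Corank one}
Throughout this subsection we assume that $\delta=1$. Let $x$, $\theta$ and
$v=\theta u$ be as in Proposition \ref{pro:linear}, and set $\xi=v/u$. Then
$\xi$ spans $K$, and
\[
\theta x=1,\qquad\theta v=0,\qquad\theta\xi=-\xi^2 .
\]

\begin{lemma}\label{lem:moments}
We have $\pair{u,\xi^j}=0$ for $2\le j\le2p+1$.
\end{lemma}

\begin{proof}
Let $F_1\subset F$ be the kernel of $\theta$. The vectors $v$ and $a:=u-xv$ are
annihilated by $\theta$, so they lie in $L_{F_1}$. The element $\gamma=x^p$
lies in $F_1$, but $x$ does not. Hence $\gamma$ is not a $p$th power in $F_1$.
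It follows that $s^p-\gamma\in F_1[s]$ is the minimal polynomial of $x$, and
that $F_1$ has a derivation $\partial$ with $\partial\gamma=1$.

Let $A$ be the localization of $F_1[s]$ at the prime ideal $(s^p-\gamma)$, and
let $\frn$ be its maximal ideal. Extend $\partial$ to $A$ by $\partial s=0$.
The operator $d/ds$, denoted by a prime, preserves $\frn$. For $w\in L_{F_1}$
set
\[
G_w(s)=\sum_i\frac{w_iv_i}{a_i+sv_i}\in A .
\]
Since $G_w(x)=\pair{w,\xi}=0$, both $G_w$ and $G_w'$ lie in $\frn$.

Write $G_v=(s^p-\gamma)H$ with $H\in A$, and apply $\partial$. The vectors
$\partial a$ and $\partial v$ lie in $L_{F_1}$, and direct differentiation
gives
\[
\partial G_v=2\,G_{\partial v}+G'_{\partial a}+s\,G'_{\partial v}\in\frn .
\]
On the other hand, $\partial G_v=-H+(s^p-\gamma)\,\partial H$. Thus $H\in\frn$
and $G_v\in\frn^2$.

The substitution $s=x+t$ maps $A$ to $F[\![t]\!]$ and sends $s^p-\gamma$ to
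$t^p$. Therefore
\[
G_v(x+t)=\sum_i\frac{u_i\xi_i^2}{1+t\xi_i}
=\sum_{j\ge0}(-t)^j\pair{u,\xi^{j+2}}
\]
is divisible by $t^{2p}$.
\end{proof}

\begin{proposition}\label{pro:levels}
Suppose that $\delta=1$ and $n\le2p-2$. For every non-zero $c\in F$, the level
set $\{i:\xi_i=c\}$ is $p$-divisible.
\end{proposition}

\begin{proof}
We first show that $\xi^{p+1}\in R_F$. Suppose not, and choose $w\in L_k$ with
$\pair{w,\xi^{p+1}}\ne0$. Set $\eta=\partial_w\xi$. By Corollary
\ref{cor:powers}, the vectors $\xi,\dots,\xi^p$ lie in $R_F$. Applying
$\partial_w$ to $\xi,\dots,\xi^{p-1}$ shows that
\[
\eta,\ \eta\xi,\ \dots,\ \eta\xi^{p-2}\in R_F .
\]
Applying $\partial_w$ to $u\xi\in L_F$ shows that $w\xi+u\eta\in L_F$. We pair
this vector with $\xi^j$ and obtain
\[
\pair{u,\eta\xi^j}=-\pair{w,\xi^{j+1}}\qquad(1\le j\le p).
\]
This is zero for $j<p$ and non-zero for $j=p$.

Consider the Gram matrix, for the form \eqref{eq:Hessian}, of the $2p-2$
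vectors
\[
\xi^i\quad(2\le i\le p),\qquad\eta\xi^j\quad(0\le j\le p-2).
\]
The first group spans an isotropic subspace, by Lemma \ref{lem:moments}. The
pairing $(\xi^i,\eta\xi^j)_u=\pair{u,\eta\xi^{i+j}}$ vanishes for $i+j<p$ and
is non-zero for $i+j=p$. So the Gram matrix has the shape
$\left(\begin{smallmatrix}0&S\\{}^tS&*\end{smallmatrix}\right)$ with $S$
invertible. The Hessian therefore has rank at least $2p-2$. But its rank is
$n-1\le2p-3$, a contradiction.

Thus $\xi^{p+1}\in R_F$. Since $\theta(\xi^j)=-j\,\xi^{j+1}$, and $j$ is
invertible for $p<j<2p$, we deduce that $\xi^j\in R_F$ for all $1\le j\le2p$.
Let $e$ be the number of distinct non-zero entries of $\xi$. By the Vandermonde
determinant, the vectors $\xi,\dots,\xi^{2p}$ span a space of dimension
$\min(e,2p)$. As $\dim R_F=n<2p$, we must have $e<2p$. These vectors then span
the same space as the indicators of the $e$ level sets. Hence the indicators
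lie in $R_F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classification}(1)}
Suppose that $p$ is bad. By Theorem \ref{thm:bound}, $\delta$ is $1$ or $2$. If
$\delta=2$ then $n=2p-2$, and Theorem \ref{thm:equality} provides the set $B$.

Let $\delta=1$, and let $B_1,\dots,B_e$ be the level sets of the non-zero
entries of $\xi$. They are $p$-divisible by Proposition \ref{pro:levels}. If
$e=1$, then $\one_{B_1}\in K$ and so $u\one_{B_1}\in L_F$. Applying
$\partial_w$ for all $w\in L_k$ gives $\one_{B_1}L_k\subset L_k$. Thus $B_1$ is
$p$-split. If $e\ge2$, then Lemma \ref{lem:disjoint} forces $e=2$, $n=2p-2$ and
$B_1\cup B_2=I$. So $I$ is $p$-divisible, and it is trivially $p$-split. \qed

\subsection{Proof of Theorem \ref{thm:classification}(2)}\label{subsec:Fano}
Let $X$ be Fano and let $p$ be bad. By part (1), there is a non-empty set $B$
that is $p$-divisible and $p$-split.

For a maximal cone $\sigma$, let $\mu_\sigma\in M$ take the value $1$ on $b_i$
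for all $i\in\sigma$. The Fano condition says that $\mu_\sigma\cdot b_j\le0$
for $j\notin\sigma$. For such $j$, let $d^j\in\LL$ be the relation supported on
$\sigma\cup\{j\}$ with $j$th entry $1$. These relations form a basis of $\LL$,
and $|d^j|=1-\mu_\sigma\cdot b_j>0$.

A relation modulo $p$ is determined by its entries outside $\sigma$. Since $B$
is $p$-split, it follows that, modulo $p$, we have $\one_Bd^j\equiv d^j$ if
$j\in B$ and $\one_Bd^j\equiv0$ if $j\notin B$. This has two consequences.
First, the number
\[
s:=|B\setminus\sigma|=\dim\one_BL_k
\]
does not depend on $\sigma$. It is positive, because each index is omitted by
some maximal cone. Second, for $j\in B\setminus\sigma$ we have
$|d^j|\equiv\pair{\one_B,d^j}\equiv0$ modulo $p$, because $B$ is $p$-divisible.
Hence $\mu_\sigma\cdot b_j\le1-p$ for these $j$.

Now choose $\sigma$ containing the vector $b=b_1+\dots+b_m$. Then
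\begin{equation}\label{eq:special}
0\le\mu_\sigma\cdot b=n+\sum_{j\notin\sigma}\mu_\sigma\cdot b_j\le n-s(p-1).
\end{equation}
So $s$ is $1$ or $2$.

\smallskip\noindent\emph{The case $s=2$.}
Here $n=2p-2$, and equality holds throughout \eqref{eq:special}. Since
$b\in\sigma$ and $\mu_\sigma\cdot b=0$, we have $b=0$. Thus \eqref{eq:special}
holds, with equality, for every maximal cone $\sigma$. It follows that
$\mu_\sigma\cdot b_j\ge0$ for all $j\notin B$ and all $\sigma$. But
$\mu_\sigma\cdot b_j<0$ when $\sigma$ contains $-b_j$. Therefore $B=I$, so that
$r=2$ and $m=2p$.

A smooth projective fan with $r=2$ has exactly two primitive collections, and
they partition $I$ \cite{Kleinschmidt}. For each of them, the degree
$|d^P|=|P|-\sum_ja^P_j$ is positive and divisible by $p$. Hence both have size
$p$, and all twisting coefficients vanish. By Lemma \ref{lem:combinatorics}(2),
$X\cong\PP^{p-1}\times\PP^{p-1}$.

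\smallskip\noindent\emph{The case $s=1$.}
By Lemma \ref{lem:combinatorics}(1), $B$ is a primitive collection and the
other primitive collections are disjoint from it. The size
$|B|=\pair{\one_B,d^B}$ is divisible by $p$ and is at most $n+1<2p$. So
$|B|=p$. Since $B$ is $p$-split, $a^B=\one_Bd^B-d^B$ is a relation modulo $p$.
It is supported on a cone, so it vanishes modulo $p$. The Fano condition gives
$\sum_ja^B_j<p$, and hence $a^B=0$.

Let $P$ be another primitive collection. Every maximal cone contains $p-1$
elements of $B$, so a cone disjoint from $B$ has at most $n-p+1\le p-1$
elements. Thus $|P|\le p$, and the Fano condition gives $\sum_ja^P_j<p$. The
vector $\one_Ba^P=-\one_Bd^P$ is a relation modulo $p$ supported on a cone. It
therefore vanishes modulo $p$, and so it vanishes. Thus $d^P$ is supported on
$I\setminus B$. By Lemma \ref{lem:combinatorics}(2), $X\cong\PP^{p-1}\times Y$,
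and $Y$ is Fano because $X$ is. \qed

\subsection{Examples}

\subsubsection{The case where $p=2$}
Squaring preserves $R_F$ in characteristic two, because $R_F$ is defined over
$\FF_2$. Hence $(\alpha,\alpha)_u=\pair{u,\alpha^2}=0$, so the Hessian is
alternating and $\delta_2(X)\equiv n$ modulo $2$. In particular $2$ is bad for
every toric manifold of odd dimension.

\subsubsection{The case where $n\le4$}
For toric surfaces, Theorem \ref{thm:intro_bound} and the previous example give
the complete list. The prime $2$ is bad exactly for the even Hirzebruch
surfaces, the prime $3$ is bad exactly for $\PP^2$, and all other primes are
good. Among toric Fano manifolds of dimension three or four, $3$ is bad exactly
for $\PP^2\times\PP^1$ and for the products of $\PP^2$ with the five toric del
Pezzo surfaces. The prime $5$ is bad only for $\PP^4$.

\subsubsection{The case where $n=2p-1$}
The prime $p$ is bad for $\PP^{2p-1}$, since $I$ is $p$-divisible. So Theorem
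\ref{thm:classification}(2) fails in this dimension.

To see that part (1) also fails, let $X=\PP(\cO\oplus\cO(1,1))$ over
$\PP^{p-1}\times\PP^{p-1}$. Here $I=P_1\sqcup P_2\sqcup\{+,-\}$ with
$|P_1|=|P_2|=p$, and the primitive relations are
\[
d^1=\one_{P_1}-\one_{\{+\}},\qquad d^2=\one_{P_2}-\one_{\{+\}},\qquad
d^0=\one_{\{+,-\}} .
\]
Their degrees are $p-1$, $p-1$ and $2$, so $X$ is Fano. Write
$u=\ell_0d^0+\ell_1d^1+\ell_2d^2$, and set
$\xi=\one_{P_1}/\ell_1-\one_{P_2}/\ell_2$. Then $\xi\in R_F$ and
$u\xi=d^1-d^2\in L_F$. Thus $p$ is bad. On the other hand, each of
$d^0,d^1,d^2$ has minimal support among the non-zero elements of $L_k$, and
these supports cover $I$ and share an index. Hence the only non-empty $p$-split
set is $I$. It is not $p$-divisible, because $|d^1|=p-1$.

\subsubsection{Special parameters and orbifolds}
Both genericity and smoothness are needed for the bound $n+1$. For the blow-up
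of $\PP^2$ at a point, the potential with all coefficients equal to $1$ is
$x_1+x_2+x_1x_2+(x_1x_2)^{-1}$. Its critical scheme is given by $x_1=x_2$ and
$x_1^4+x_1^3=1$. This quartic has discriminant $-283$, so the critical scheme
is non-reduced in characteristic $283$. For the one-dimensional orbifold
$\PP(1,p-1)$, the potential $y_1x+y_2x^{1-p}$ has critical scheme
$y_1x^p+y_2=0$ in characteristic $p$. This is non-reduced for all $y$, however
large $p$ may be.

\end{document}
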